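\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GT}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large \bf An embedded full shift for the Kuramoto-Sivashinsky PDE on the line}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the Kuramoto-Sivashinsky PDE with odd periodic boundary conditions and $\nu=0.1212$, Wilczak and Zgliczy\'nski proved that every itinerary between two periodic orbits is followed by some solution. We strengthen this to a topological conjugacy: on a compact invariant set the flow is a suspension of the full shift on two symbols, with Lyapunov exponents bounded away from zero. We use their computer-assisted lemmas and no new computation. The new ingredient is a theorem on analytic semiflows in Banach spaces, which embeds a full shift near a topologically crossing cycle of saddles with one unstable direction. It assumes no transversality, non-resonance or area contraction.
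\end{abstract}

\noindent {\bf Keywords:} dissipative PDEs, symbolic dynamics, topological conjugacy, homoclinic tangency, covering relations

\vspace{0.3cm} \noindent {\bf AMS classification:} 35B40, 37B10, 37C29, 37L05

\section{Introduction.}

A topological proof of chaos shows that each itinerary is realised by at least one solution. It does not provide one solution per itinerary in a way that is continuous and compatible with the shift. For that one normally verifies transversality of a homoclinic orbit, which is hard for a PDE. We show that analyticity can take the place of this verification.

We work with the Kuramoto-Sivashinsky (KS) equation \cite{KT,S}
\begin{equation}\label{eq:KS}
u_t=-\nu u_{xxxx}-u_{xx}+(u^2)_x,\qquad u(t,-x)=-u(t,x),\quad u(t,x+2\pi)=u(t,x).
\end{equation}
It generates a semiflow $\varphi$ on the space $X$ of odd $2\pi$-periodic functions of class $H^2$. For $\nu=0.1212$, Wilczak and Zgliczy\'nski \cite{WZ} found two periodic orbits $u^1,u^2$ and proved, with computer assistance, that their vicinities can be visited in any order, and that periodic itineraries are realised by periodic solutions. In \cite{WZ2} they added cone conditions near $u^1$ and $u^2$, and obtained infinitely many orbits connecting these two. To our knowledge these are the strongest results at this parameter. Neither paper proves transversality, and the coding they give is a semi-conjugacy.

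Let $\sigma$ be the shift on $\Sigma_2=\{1,2\}^{\Z}$, and let $p_i$ be the point of $u^i$ in the Poincar\'e section used in \cite{WZ}. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\nu=0.1212$ and let $V_i$ be any neighbourhood of $p_i$, $i=1,2$. There are H\"older continuous maps $z\colon\Sigma_2\to X$ and $\tau\colon\Sigma_2\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item For all $s\in\Sigma_2$ we have $z(s)\in V_{s_0}$ and $\varphi(\tau(s),z(s))=z(\sigma s)$. The two constant sequences are sent to $p_1$ and $p_2$.
\item The map $(s,t)\mapsto\varphi(t,z(s))$ is injective on $\{0\le t<\tau(s)\}$. Its image $\Lambda$ is a compact invariant set, on which $\varphi$ is topologically conjugate to the suspension of $(\Sigma_2,\sigma)$ with roof function $\tau$.
\item There is $\chi>0$ such that every ergodic invariant probability measure on $\Lambda$ has largest Lyapunov exponent at least $\chi$.
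\end{enumerate}
\end{theorem}

A conjugacy carries over properties of the shift that a semi-conjugacy does not.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item The flow on $\Lambda$ is expansive and transitive, with dense periodic orbits. In particular it is chaotic in the sense of Devaney.
\item The periodic orbits in $\Lambda$ correspond bijectively to those of $\sigma$. All are linearly unstable, and any two are joined by connecting orbits in both directions.
\item The flow on $\Lambda$ has a unique measure of maximal entropy, and its support is $\Lambda$.
\item Every subshift over a finite alphabet is conjugate to a return map of the flow on some compact invariant subset of $\Lambda$.
\item A compact invariant set conjugate to a suspension of $(\Sigma_2,\sigma)$ also exists for all $\nu$ near $0.1212$, and for all sufficiently small $\nu>0$.
\end{enumerate}
\end{cor}

The known routes to an embedded shift need information that \cite{WZ,WZ2} do not supply.
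\begin{itemize}
\item The Smale-Birkhoff theorem holds for non-invertible maps in Banach spaces \cite{HL,SW}, but it needs a transversal homoclinic orbit. Cadiot \cite{Ca} has recently validated such an orbit for the forced Navier-Stokes equations.
\item A topological crossing gives a semi-conjugacy in any dimension, by Burns and Weiss \cite{BuW}. On surfaces it gives a true horseshoe. This follows from Katok's theorem \cite{K}, and in the analytic case it goes back to Conley \cite{Co} and to Churchill and Rod \cite{CR}.
\item In higher dimension, Rayskin \cite{R} obtains transversal points from a crossing of finite order, assuming linearisability and further conditions on the invariant manifolds. Lian and Young \cite{LY} extend Katok's theorem to semiflows in Hilbert spaces, assuming at most one zero Lyapunov exponent.
\end{itemize}
Beyond surfaces, an analytic crossing need not produce any transversal connection (Remark~\ref{rem:example}). Our proof therefore works with the tangency itself. Among all crossings into a saddle we choose one of the smallest odd order $r$. By minimality, no nearby piece of unstable manifold can split this contact. The function measuring the distance from the stable manifold is thus an exact $r$-th power on each such piece. After taking the $r$-th root, the graph transform becomes a contraction, as in the transversal case. The boundary value problem near a saddle is due to Shilnikov \cite{Sh}. Counting intersections of holomorphic graphs is a standard device in complex dynamics, see for instance \cite{Du}.

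Theorem~\ref{thm:main} relies on the computer-assisted results of \cite{WZ,WZ2}, stated in Lemma~\ref{lem:WZ}. We do not prove that $\Lambda$ is uniformly hyperbolic. Theorem~\ref{thm:hyp} reduces the existence of hyperbolic horseshoes in $\Lambda$ to one inequality for the Floquet multipliers of each $u^i$, which we have not verified.

Section~\ref{sec:abstract} contains the abstract theorem. Section~\ref{sec:KS} derives its hypotheses from covering relations and proves Theorem~\ref{thm:main}. Two standard facts are recalled in the Appendix.

\subsection{Notation.}

A \emph{run} of $s\in\Sigma_2$ is a maximal interval of integers on which $s$ is constant. An \emph{exit} is an integer $e$ with $s_e\ne s_{e+1}$. The distance between two sequences is $2^{-m}$, where $m$ is the least $|j|$ at which they differ. For a closed disc $D\subset\mathbb C$, we write $cD$ for the concentric disc with $c$ times its radius. Products carry the maximum norm. The constants $C,c>0$ never depend on passage times, curves or sequences.

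\section{Analytic method for symbolic dynamics in infinite dimension.}\label{sec:abstract}

In this section $X$ is any real Banach space, and $\varphi\colon[0,\infty)\times X\to X$ is a continuous semiflow which is real-analytic on $(0,\infty)\times X$. Solutions defined for all $t\in\R$ are then analytic in $t$. Hence two of them which agree at one time agree at all times.

\subsection{Saddles and connections.}

Suppose the solution starting at $z_0$ crosses a closed affine hyperplane $\Pi$ transversally at a time $t_0>0$. The implicit function theorem gives an analytic \emph{flight time} $t(z)$ near $z_0$, with $t(z_0)=t_0$ and $\varphi(t(z),z)\in\Pi$. We call the germ $z\mapsto\varphi(t(z),z)$ a \emph{section map}. Compositions of section maps are section maps.

\begin{definition}
Let $p$ lie on a non-constant periodic orbit, let $\Pi$ be a transversal hyperplane at $p$, and let $f$ be the section map of $\Pi$ whose flight time at $p$ is the minimal period. The orbit is a \emph{simple saddle} if $Df(p)$ has a simple real eigenvalue $\lambda$ with $|\lambda|>1$, and the rest of its spectrum has radius $\mu<1$.
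\end{definition}

Fix $\kappa<1$ larger than $1/|\lambda|$ and $\mu$. By Appendix~\ref{app:manifolds}, there are analytic coordinates $(x,y)\in\R\times E$ on $\Pi$, centred at $p$, in which the local unstable and stable manifolds are $\{y=0\}$ and $\{x=0\}$. Locally, the relation $f(x,y)=(\bar x,\bar y)$ is equivalent to
\begin{equation}\label{eq:cross}
(x,\bar y)=K(\bar x,y):=\bigl(\bar x\,b(\bar x,y),\ B(\bar x,y)y\bigr).
\end{equation}
Here $b(0)=1/\lambda$ and $B(0)$ has spectral radius $\mu$. For small $\rho$, the maps $b$ and $B$ are holomorphic and Lipschitz near the complex polydisc $U=\{|x|\le\rho,\ \|y\|\le\rho\}$, and on $U$
\begin{equation*}
|b|\le\kappa,\qquad \|B\|\le\kappa,\qquad |\lambda b-1|\le\tfrac12,\qquad {\rm Lip}\,K\le\kappa .
\end{equation*}
Let $u^1\neq u^2$ be simple saddles. We index their data by $i=1,2$ and use the same $\kappa$ and $\rho$ for both.

\begin{definition}\label{def:conn}
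A \emph{connection from $u^j$ to $u^i$} is a section map $T=(F,G)$ from $\Pi_j$ to $\Pi_i$, defined at a point $(q,0)$ with $0<|q|<\rho$, such that $F(q,0)=0$ and $\|G(q,0)\|<\rho$. We allow $i=j$. Its \emph{order} is the order of the zero of $F(\cdot,0)$ at $q$.
\end{definition}

Order one means transversality, and odd order means a topological crossing. The order does not change if $T$ is preceded by $f_j$ or followed by $f_i$. So the existence of a connection of a given order does not depend on $\rho$.

\begin{theorem}\label{thm:abstract}
Assume there is a connection of odd order from $u^1$ to $u^2$, and one from $u^2$ to $u^1$. Then all assertions of Theorem~\ref{thm:main} hold for $\varphi$.
\end{theorem}

\subsection{Passage near a saddle.}

A \emph{segment} is a sequence $z_j=(x_j,y_j)\in U$, indexed by an interval of integers, with $(x_j,y_{j+1})=K(x_{j+1},y_j)$. Real segments are pieces of orbits of $f$.

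\begin{lemma}\label{lem:passage}
\begin{enumerate}
\item For two segments on $[k,l]$ and $k\le j\le l$,
\begin{equation}\label{eq:close}
\|z_j-\tilde z_j\|\le\max\bigl\{\kappa^{j-k}\|y_k-\tilde y_k\|,\ \kappa^{l-j}|x_l-\tilde x_l|\bigr\}.
\end{equation}
\item For $n\ge1$ and $(x',y)$ in the interior of $U$, there is exactly one segment on $[0,n]$ with $y_0=y$ and $x_n=x'$. It satisfies
\begin{equation}\label{eq:bvp}
x_0=\lambda^{-n}x'e^{w_n(x',y)},\qquad y_n=\eta_n(x',y).
\end{equation}
The maps $w_n,\eta_n$ are holomorphic and real at real points. Moreover $|w_n|\le C$, and $\|\eta_n\|\le C(\tilde\mu)\tilde\mu^n$ for every $\tilde\mu>\mu$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
Put $d_j=\max\{|x_{j+1}-\tilde x_{j+1}|,\|y_j-\tilde y_j\|\}$ for $k\le j<l$. Then $|x_j-\tilde x_j|$ and $\|y_{j+1}-\tilde y_{j+1}\|$ are at most $\kappa d_j$. Thus $d_j\le\kappa\max\{d_{j-1},d_{j+1}\}$, where at the two ends $\kappa d_{k-1}$ stands for $\|y_k-\tilde y_k\|$ and $\kappa d_l$ for $|x_l-\tilde x_l|$. Each application of this inequality gains a factor $\kappa$ until an end is reached. This gives (\ref{eq:close}).

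With $y_0$ and $x_n$ prescribed, the equations of a segment are a fixed point problem for a $\kappa$-contraction of $U^n$. The solution is unique, holomorphic in the data, and real for real data. By (\ref{eq:cross}), $|x_j|\le\rho\kappa^{n-j}$ and $\|y_j\|\le\rho\kappa^j$. Hence
$$w_n=\sum_{j=0}^{n-1}\log\bigl(\lambda b(x_{j+1},y_j)\bigr)$$
is bounded independently of $n$. In an equivalent norm with $\|B(0)\|\le\tilde\mu$ we have $\|B(x_{j+1},y_j)\|\le\tilde\mu(1+C\kappa^{n-j}+C\kappa^j)$. Multiplying these bounds gives the estimate of $\eta_n$.
\qed

\subsection{The graph transform through a tangency.}

Let $T=(F,G)$ be a connection into $u^i$ at $q$, of odd order $r$. Write $F(x,0)=g_0(x)^r$ with $g_0$ real-analytic and $\gamma:=g_0'(q)\ne0$. Choose a closed disc $D$ with centre $q$ and small radius $\delta$, and then a small $\varepsilon\in(0,\rho)$, so that the following holds. We have $2D\subset\{0<|x|<\rho\}$. On a neighbourhood of $2D\times\{\|y\|\le2\varepsilon\}$, the map $T$ and its flight time are holomorphic and bounded, and $\|G\|\le\rho'<\rho$. Finally, for $\|y\|\le\varepsilon$,
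\begin{equation}\label{eq:small}
|g_0(x)-\gamma(x-q)|\le\frac{|\gamma|\delta}{24}\ \text{ on } D,\qquad
\Bigl|\frac{F(x,y)}{F(x,0)}-1\Bigr|\le\frac1{24}\ \text{ on }\partial D .
\end{equation}

A \emph{curve over $D$} is a continuous map $Y$ from $D$ to the complexification of $E$, holomorphic inside $D$ and real at real points, with $\|Y\|:=\max_D\|Y(x)\|\le\varepsilon$. By Cauchy's estimate, curves are uniformly Lipschitz on $\frac12D$. By Rouch\'e's theorem, $F_Y(x):=F(x,Y(x))$ has exactly $r$ zeros in $D$, none of them on $\partial D$.

\begin{definition}
A curve $Y$ is \emph{admissible} if the $r$ zeros of $F_Y$ coincide. Their common value, necessarily real, is denoted by $\xi(Y)$.
\end{definition}

The zero curve is admissible. By Hurwitz's theorem, so is a uniform limit of admissible curves.

\begin{lemma}\label{lem:graph}
Let $D'$ be a closed disc with real centre and $2D'\subset\{0<|x|<\rho\}$. For all large $n$ and all admissible $Y$, there are maps $\Phi=\Phi_{n,Y}\colon D'\to\frac12D$ and $\GT_nY$ on $D'$. They are continuous, holomorphic inside $D'$ and real at real points, and for real $x'\in D'$
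\begin{equation}\label{eq:inv}
f_i^n\circ T\bigl(\Phi(x'),Y(\Phi(x'))\bigr)=\bigl(x',\GT_nY(x')\bigr),
\end{equation}
the iterates of $f_i$ forming a segment. With $\varepsilon_n=C\kappa^{n/r}$, any admissible $Y,\tilde Y$ satisfy
\begin{gather}
\|\GT_nY\|\le\varepsilon_n,\qquad \|\GT_nY-\GT_n\tilde Y\|\le\varepsilon_n\|Y-\tilde Y\|,\label{eq:G}\\
|\Phi_{n,Y}-\xi(Y)|\le\varepsilon_n,\qquad {\rm Lip}\,\Phi_{n,Y}\le\varepsilon_n,\label{eq:Phi}\\
|\Phi_{n,Y}-\Phi_{n,\tilde Y}|+|\xi(Y)-\xi(\tilde Y)|\le C\|Y-\tilde Y\|.\label{eq:PhiY}
\end{gather}
\end{lemma}
\textbf{Proof:}
The function $F_Y$ is $(x-\xi(Y))^r$ times a function without zeros in $D$. Since $r$ is odd, $F_Y=g_Y^r$ for a unique holomorphic $g_Y$ that is real at real points. On $\partial D$ we have
$$g_Y=g_0\cdot(F_Y/F_0)^{1/r},$$
with the principal root. Indeed, both sides are continuous $r$-th roots of a function without zeros, and both are real at $q+\delta$. This formula, (\ref{eq:small}) and the maximum principle give, on the whole of $D$,
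\begin{equation}\label{eq:root}
|g_Y(x)-\gamma(x-q)|\le|\gamma|\delta/8,\qquad |g_Y-g_{\tilde Y}|\le C\|Y-\tilde Y\|.
\end{equation}
By Cauchy's estimate, $|g_Y'-\gamma|\le|\gamma|/4$ on $\frac12D$.

Let $R_n(x',y)=(\lambda_i^{-n}x')^{1/r}e^{w_n(x',y)/r}$, with the branch on $2D'$ that is real at real points. By Lemma~\ref{lem:passage} and Cauchy's estimate, $R_n$, $\eta_n$ and their first derivatives are $O(\kappa^{n/r})$ on $D'\times\{\|y\|\le\rho'\}$. For $x'\in D'$ consider the equation
\begin{equation}\label{eq:desing}
g_Y(x)=R_n\bigl(x',G(x,Y(x))\bigr).
\end{equation}
Its solutions are the fixed points of
$$\Psi(x)=x-\gamma^{-1}\bigl[g_Y(x)-R_n\bigl(x',G(x,Y(x))\bigr)\bigr].$$
For large $n$, the map $\Psi$ sends $\frac12D$ into $\frac14D$, and $|\Psi'|\le\frac12$ on $\frac12D$. Let $\Phi(x')$ be its fixed point. It is holomorphic in $x'$ and real for real $x'$. If $R_n$ is replaced by $0$, the fixed point is $\xi(Y)$.

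The fixed point moves by at most twice the change in $\Psi$. Deleting $R_n$ changes $\Psi$ by $O(\kappa^{n/r})$, and changing $x'$ changes it by $O(\kappa^{n/r})|x'-\tilde x'|$. By (\ref{eq:root}), changing $Y$ changes it by $O(\|Y-\tilde Y\|)$. This proves (\ref{eq:Phi}) and (\ref{eq:PhiY}).

Define $\GT_nY(x')=\eta_n\bigl(x',G(\Phi(x'),Y(\Phi(x')))\bigr)$. Then (\ref{eq:G}) follows from (\ref{eq:PhiY}) and the bounds on $\eta_n$. The $r$-th power of (\ref{eq:desing}) is the first formula in (\ref{eq:bvp}), so $T(\Phi,Y(\Phi))$ is the starting point of the segment ending at $(x',\GT_nY(x'))$. This is (\ref{eq:inv}).
\qed

\subsection{Connections of minimal order.}

Lemma~\ref{lem:graph} can be iterated only if the new curves are again admissible. This is where minimality is used. Let $r_i$ be the smallest odd order of a connection into $u^i$, starting from either saddle.

We say that a curve $Y$ over $D$ \emph{comes from $u^k$} if, near each real interior point of $D$,
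$$(x,Y(x))=H(\zeta(x),0).$$
Here $\zeta$ is real-analytic with $0<|\zeta|<\rho$, and $H$ is a section map on $\Pi_k$ or the identity. Differentiating the first component shows that $\zeta'\ne0$. The zero curve in $\Pi_k$ comes from $u^k$. By (\ref{eq:inv}), if $Y$ is admissible and comes from $u^k$, then $\GT_nY$ comes from $u^k$.

\begin{lemma}\label{lem:minimal}
\begin{enumerate}
\item Let $T$ be a connection into $u^i$ of order $r_i$, with disc $D$. Every curve over $D$ which comes from $u^1$ or $u^2$ is admissible.
\item There is a connection of order $r_i$ from $u^{3-i}$ to $u^i$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
Let $Y$ come from $u^k$. The non-real zeros of $F_Y$ occur in conjugate pairs, and the total number $r_i$ of zeros is odd. So there is a real zero $x_*$ of odd order $r'\le r_i$. Since $\zeta'(x_*)\ne0$, the map $T\circ H$ at $(\zeta(x_*),0)$ is a connection from $u^k$ to $u^i$ of order $r'$. By minimality $r'=r_i$, which proves the first claim.

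For the second claim, take any connection $T$ into $u^i$ of order $r_i$. If it starts from $u^{3-i}$, we are done. Otherwise its disc $D$ belongs to $\Pi_i$. Apply Lemma~\ref{lem:graph} to a connection of odd order from $u^{3-i}$ to $u^i$, with the zero curve and with $D'=D$. For large $n$, $\GT_n0$ is a curve over $D$ which comes from $u^{3-i}$. The first paragraph now gives the required connection.
\qed

\subsection{Construction of the conjugacy.}

\textbf{Proof of Theorem~\ref{thm:abstract}:}
Take $\rho$ so small that the real points of $U$ in $\Pi_i$ lie in $V_i$. By Lemma~\ref{lem:minimal}, fix connections $T_i$ from $u^i$ to $u^{3-i}$ of order $r_{3-i}$, with discs $D_i$ and a common $\varepsilon$. Let $\mathcal Y_i$ be the closure of the set of curves over $D_i$ which come from $u^1$ or $u^2$. It is a complete metric space of admissible curves.

Choose $\theta<1$ larger than $\kappa^{1/r_1}$ and $\kappa^{1/r_2}$. Choose $N_0\ge1$ so that, for $n\ge N_0$, Lemma~\ref{lem:graph} applies to $T_i$ with $D'=D_{3-i}$, and
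$$\varepsilon_n\le\theta^{n+1}\le\min\{\varepsilon,\tfrac12\}.$$
Then $\GT_n$ maps $\mathcal Y_i$ into $\mathcal Y_{3-i}$. Let $\Sigma^N\subset\Sigma_2$ be the subshift of sequences all of whose runs have more than $N$ elements.

\textbf{Step 1.} \emph{An orbit for each $s\in\Sigma^{N_0}$.} To each exit $e$ we assign $Y_e\in\mathcal Y_{s_e}$ and a real $x_e\in\frac12D_{s_e}$. For consecutive exits $e<e'$ and $n=e'-e-1$ we require
\begin{equation}\label{eq:system}
Y_{e'}=\GT_nY_e,\qquad x_e=\Phi_{n,Y_e}(x_{e'}).
\end{equation}
If $e$ is the first exit we require $Y_e=0$, and if it is the last one, $x_e=\xi(Y_e)$. By (\ref{eq:G}), the first relation is a uniform contraction forwards, so it determines all the $Y_e$ uniquely. By (\ref{eq:Phi}), the second is then a uniform contraction backwards, so it determines all the $x_e$.

Put $z_e=(x_e,Y_e(x_e))$ and $z_{e+1}=T_{s_e}(z_e)$. By (\ref{eq:inv}), a segment leads from $z_{e+1}$ to $z_{e'}$. It defines $z_j$ on that run. Before a first exit we use the backward segment on $\{y=0\}$, and after a last exit the forward segment on $\{x=0\}$. If $s$ is constant we put $z_j=p_{s_0}$.

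Let $z^0(s)=z_0$, and let $\tau^0(s)>0$ be the flight time from $z_0$ to $z_1$. By uniqueness $z_j=z^0(\sigma^js)$. Hence $\varphi(\tau^0(s),z^0(s))=z^0(\sigma s)$.

\textbf{Step 2.} \emph{H\"older continuity.} Let $s$ and $\tilde s$ agree on $[-2m,2m]$, with $m\ge1$. They have the same exits in $[-2m,2m)$, and we first compare the data at these exits, if there are any.

Let $e$ be the earliest of them. In both sequences the run ending at $e$ has more than $e+2m$ elements, so $\|Y_e\|,\|\tilde Y_e\|\le\theta^{2m+e}$ by (\ref{eq:G}). Passing from an exit $e$ to the next one $e'$ multiplies the difference of the curves by at most $\theta^{e'-e}$. So at all these exits
$$\|Y_e-\tilde Y_e\|\le2\theta^{2m+e}.$$
At the latest of them, the following run has at least $2m-e$ elements. By (\ref{eq:Phi}), $x_e$ and $\tilde x_e$ are then within $\theta^{2m-e}$ of $\xi(Y_e)$ and $\xi(\tilde Y_e)$, respectively. At the other exits, (\ref{eq:Phi}) and (\ref{eq:PhiY}) give
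$$|x_e-\tilde x_e|\le C\|Y_e-\tilde Y_e\|+\theta^{e'-e}|x_{e'}-\tilde x_{e'}|.$$
Summing, we get $|x_e-\tilde x_e|\le C(\theta^{2m+e}+\theta^{2m-e})$. Therefore $\|z_e-\tilde z_e\|$ and $\|z_{e+1}-\tilde z_{e+1}\|$ are $O(\theta^m)$ at all exits with $|e|\le m$.

Let $[k,l]$ be the part of the run containing $0$ that lies in $[-m,m]$. Either $k=-m$, or $k-1$ is an exit and $\|y_k-\tilde y_k\|\le C\theta^m$. Either $l=m$, or $l$ is an exit and $|x_l-\tilde x_l|\le C\theta^m$. In all cases (\ref{eq:close}) gives $\|z_0-\tilde z_0\|\le C\theta^m$. So $z^0$ is H\"older continuous. The flight times are Lipschitz, so $\tau^0$ is H\"older continuous too.

\textbf{Step 3.} \emph{Injectivity.} For $N\ge N_0$, let $M_N$ be the suspension of $\Sigma^N$ with roof $\tau^0$, and let $S_t$ be the suspension flow. The map $\psi(s,t)=\varphi(t,z^0(s))$ is continuous on $M_{N_0}$ and sends orbits to solutions defined for all times. Consequently $\psi(a)=\psi(a')$ implies $\psi(S_ta)=\psi(S_ta')$ for all $t\in\R$.

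The set $M_\infty=\bigcap_NM_N$ consists of four orbits, which come from the sequences with at most one exit. They are sent to $u^1$ and $u^2$, traversed with their minimal periods, and to the heteroclinic orbits of $T_1$ and $T_2$. These four solutions have different pairs of $\alpha$- and $\omega$-limit sets, and the last two are not periodic. So $\psi$ is injective on $M_\infty$.

We claim that $\psi$ is injective on some $M_N$. Fix $\beta>0$ with $2\beta<\min\tau^0$. A suspension of a subshift is an expansive flow \cite{BoW}. So there is $\beta'>0$ such that, if $S_ta$ and $S_ta'$ are $\beta'$-close for all $t$, then $a'=S_ta$ for some $|t|<\beta$.

Suppose that for each $N$ there are $a_N\ne a_N'$ in $M_N$ with the same image. One possibility is that after a common time shift their distance is at least $\beta'$. The other is that $a_N'=S_ta_N$ with $0<|t|<\beta$. In the second case $\psi(S_{kt}a_N)=\psi(a_N)$ for all $k\in\Z$, so we can replace $a'_N$ by $S_{t_N}a_N$ with $t_N\in[\beta,2\beta]$. In both cases a subsequence of the pairs converges to two distinct points of $M_\infty$ with the same image. This is a contradiction.

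Fix $N$ as in the claim and put $\Lambda=\psi(M_N)$. By compactness, $\psi\colon M_N\to\Lambda$ is a homeomorphism.

\textbf{Step 4.} \emph{Recoding.} The set $\{s\in\Sigma^N: s_{-N}=\dots=s_0\}$ is open and closed, and it meets every orbit. Its return time is $1$ if $s_1=s_0$, and $N+1$ otherwise. Recording the symbols at successive returns deletes the first $N$ symbols of each run that has a beginning. This is a H\"older homeomorphism onto $\Sigma_2$, with H\"older inverse, and it conjugates the return map to $\sigma$. Under this identification, let $z$ be the restriction of $z^0$, and let $\tau$ be the sum of $\tau^0$ up to the return. Assertions 1 and 2 follow.

\textbf{Step 5.} \emph{Lyapunov exponents.} Let $v_e=(1,Y_e'(x_e))$. The norms of these vectors are bounded above and below. Differentiating (\ref{eq:inv}), we see that the derivative of $f_i^n\circ T$ sends $v_e$ to $v_{e'}/\Phi'(x_{e'})$. By (\ref{eq:Phi}), $|\Phi'|\le\theta^{e'-e}$.

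The derivative of a section map is $D_u\varphi$ followed by the projection onto the section along the flow direction. At our points these projections are uniformly bounded, by compactness. So for any two exits $e<e''$,
$$\|D_u\varphi(t,z_e)\|\ge c\,\theta^{-(e''-e)},$$
where $t\le(e''-e)\max\tau^0$ is the time between them.

An ergodic measure carried by $u^i$ has exponent $\log|\lambda_i|$ divided by the period. For any other ergodic measure, almost every orbit has infinitely many exits in both time directions, by Poincar\'e recurrence. Its largest exponent is then at least $\log(1/\theta)/\max\tau^0$.
\qed

\subsection{Hyperbolicity and transversality.}

The results of this subsection are not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hyp}
In Theorem~\ref{thm:abstract}, assume in addition that $|\lambda_i|^{1-1/r_i}\mu_i<1$ for $i=1,2$. This holds if $r_i=1$, and also if $|\lambda_i|\mu_i<1$. Then $\Lambda$ can be chosen so that each of its compact invariant subsets disjoint from $u^1\cup u^2$ is uniformly hyperbolic.
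\end{theorem}
\textbf{Proof:}
Consider a passage of length $n$ near $u^i$, and drop the index $i$. Write a tangent vector at $z_e$ as $\alpha v_e+(0,w)$, and its image at $z_{e'}$ as $\alpha'v_{e'}+(0,w')$. By Step 5, $w'$ depends only on $w$. To estimate it we may therefore choose $\alpha$ so that $\alpha'=0$.

Linearising $F=R_n(x',G)^r$ and $y'=\eta_n(x',G)$ with $x'$ fixed, we obtain
$$|F_Y'(x_e)|\,|\alpha|\le C\|w\|+C|\lambda|^{-n}|\alpha|,\qquad \|w'\|\le C\tilde\mu^n(|\alpha|+\|w\|).$$
By (\ref{eq:desing}), $|F'_Y(x_e)|=r|R_n|^{r-1}|g_Y'(x_e)|\ge c|\lambda|^{-n(1-1/r)}$. So for large $n$,
$$\|w'\|\le C\bigl(\tilde\mu|\lambda|^{1-1/r}\bigr)^n\|w\|.$$
Take $\tilde\mu$ close to $\mu$, and $N$ large in Step 3. In the coordinates $(\alpha,w)$, the derivative from one exit to the next is then block triangular. Its scalar block has modulus at least $2$, and its other diagonal block has norm at most $\frac12$.

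On a compact invariant set disjoint from $u^1\cup u^2$ the runs are bounded, and hence so is the off-diagonal block. A geometric series then gives an invariant, uniformly contracted complement to the expanded line $\R v_e$.
\qed

\begin{rem}\label{rem:example}
{\rm The following local model shows that one cannot expect to prove $r_i=1$ from a crossing alone. Take two copies of the saddle
$$f(x,y_1,y_2)=(8x,\ y_1/4,\ y_2/2).$$
Join them in both directions by the local analytic diffeomorphism, defined near $(1,0,0)$,
$$T(x,y_1,y_2)=\bigl((a-1)^3+y_2-ay_1,\ 1+y_1,\ (a-1)(1+y_1)\bigr),\qquad a=x^{1/3}.$$
This is a connection of order $3$. Both $f$ and $T$ preserve the surface $y_2^3=xy_1^3$, which contains the unstable axis. Near the arrival point $(0,1,0)$, the surface is given by $x=(y_2/y_1)^3$. So every connection composed of $f$ and $T$ has order divisible by $3$, and none is transversal.}
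\end{rem}

\section{The KS equation.}\label{sec:KS}

We return to (\ref{eq:KS}). Its semiflow has the analyticity required in Section~\ref{sec:abstract}, and $D_u\varphi(t,u)$ is compact for $t>0$; see Appendix~\ref{app:semiflow}.

\subsection{The computer-assisted input.}

The h-sets of \cite{WZ,WZ2} have one exit direction. In affine coordinates on a hyperplane, such a set is $\NN=[-1,1]\times T_{\NN}$, with $T_{\NN}$ compact and convex. We denote its first coordinate by $\pi$. A covering relation from $\NN$ to $\NN'$ implies that the image of $\NN$ lies in $\R\times T_{\NN'}$, and that the faces $\pi=\pm1$ are sent to opposite components of $\{|\pi|>1\}$.

The following statement collects \cite[Lemma 10]{WZ} and the results of \cite[Section 3.2]{WZ2}.

\begin{lemma}[Wilczak and Zgliczy\'nski]\label{lem:WZ}
For $\nu=0.1212$ there are h-sets $\NN^i\subset\Pi_i$, $i=1,2$, with the following properties.
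\begin{enumerate}
\item For all $j,i\in\{1,2\}$, a finite chain of covering relations leads from $\NN^j$ to $\NN^i$. The maps are Poincar\'e maps with transversal crossings and continuous flight times. On all the h-sets, the $k$-th Fourier coefficient is bounded by a constant times $(3/2)^{-k}$.

We denote by $P_{ji}$ the composition along the chain, restricted to the compact set of points that visit all its h-sets, and we put $P_i=P_{ii}$.
\item There are continuous functions $Q_i(v)=v_1^2-\|v'\|_i^2$, where $v_1$ is the exit component of $v$ and $\|v'\|_i$ is a norm of the remaining components, such that
\begin{equation}\label{eq:cone}
Q_i(P_iz-P_i\tilde z)>Q_i(z-\tilde z),\qquad Q_i(DP_i(z)v)>Q_i(v)
\end{equation}
for $z\ne\tilde z$ in the domain of $P_i$ and $v\ne0$.
\item The map $P_i$ has a fixed point $p_i$. The periodic orbits $u^1$ and $u^2$ through $p_1$ and $p_2$ are distinct.
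\end{enumerate}
\end{lemma}

The first inequality in (\ref{eq:cone}) is the cone condition of \cite{WZ2}. The second is the form in which it is verified there, by rigorous bounds on the derivatives (the inequalities $a>0$ and $ad>c^2$ in Table 1 of that paper). Because of the geometric decay, the h-sets are compact in $X$, and the topology of $X$ agrees on them with the one used in \cite{WZ,WZ2}. Near each point of its domain, $P_{ji}$ is the restriction of an analytic section map.

\subsection{From covering relations to connections of odd order.}

\begin{lemma}\label{lem:saddle}
The orbits $u^1$ and $u^2$ are simple saddles.
\end{lemma}
\textbf{Proof:}
Near $p_i$, the map $P_i$ is an iterate of $f_i$. So it suffices to study the compact operator $A=DP_i(p_i)$. An eigenvalue on the unit circle would give a real $v\ne0$ with $A^{n_k}v\to v$ along a sequence $n_k\to\infty$. This is impossible, since $Q_i(A^nv)$ increases strictly.

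If $Q_i(v)>0$, then $A^nv$ does not tend to zero. Hence the unstable subspace is not trivial. If its dimension were at least two, it would contain $v\ne0$ with $v_1=0$. The numbers $Q_i(A^{-n}v)$ would then be negative and decreasing, although $A^{-n}v\to0$.
\qed

\begin{lemma}\label{lem:odd}
There are connections of odd order from $u^1$ to $u^2$ and from $u^2$ to $u^1$.
\end{lemma}
\textbf{Proof:}
Call a path in an h-set \emph{crossing} if it joins the two faces. By the intermediate value theorem, each crossing path in $\NN^j$ has a subpath which $P_{ji}$ maps onto a crossing path in $\NN^i$.

\textbf{Step 1.} \emph{Orbits of $P_i$.} By (\ref{eq:cone}), $Q_i(z-p_i)$ increases strictly along every orbit other than $p_i$. By compactness, all infinite forward or backward orbits converge to $p_i$, and $p_i$ is the only bi-infinite orbit. Again by compactness, for each neighbourhood $W$ of $p_i$ there is $m$ such that a point with $m$ predecessors and $m$ successors lies in $W$.

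\textbf{Step 2.} \emph{The unstable arc.} Let $E^i\subset\NN^i$ be the compact set of points with an infinite backward orbit. Iterating a crossing path and passing to the limit shows that $\pi(E^i)=[-1,1]$.

Take two distinct points of $E^i$ and follow their orbits backwards. The value of $Q_i$ on their difference decreases strictly and tends to $0$, so it is positive. Therefore $\pi$ is injective on $E^i$, and $E^i$ is a crossing arc. The point $p_i$ is not an end of this arc, since it does not lie on a face.

By (\ref{eq:cone}), $P_i$ cannot identify two points of $E^i$. So the predecessor map $\varrho\colon E^i\to E^i$ is well defined, continuous and injective. By Step 1, for large $m$ the arc $\varrho^m(E^i)$ lies in the local unstable manifold $\{y=0\}$. It is thus an interval of the $x$-axis whose two ends have opposite signs.

\textbf{Step 3.} \emph{The crossing.} Fix such an $m$ for $i=1$, so large that $J=\varrho^m(E^1)$ lies in $\{|x|<\rho\}$. There are nested closed intervals $J\supset J_0\supset J_1\supset\cdots$ such that $P_2^nP_{12}P_1^m$ maps $J_n$ onto a crossing path in $\NN^2$. Let $J_\infty=\bigcap_nJ_n$.

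Choose a small neighbourhood $W$ of $p_2$ on which $P_2$ multiplies the coordinate $x$ by a non-zero factor of constant sign. Take $l$ large enough for Steps 1 and 2 to apply with $i=2$ and this $W$. Let $F(x)$ be the $x$-coordinate of $P_2^lP_{12}P_1^m(x,0)$. This function is analytic near $J_\infty$. It vanishes on $J_\infty$, because the subsequent iterates stay in $W$ forever.

The images of the two ends of $J_n$ under $P_2^nP_{12}P_1^m$ lie on opposite faces and have $n$ predecessors. As $n\to\infty$ they approach the two ends of $E^2$, and their $l$-th predecessors approach the two ends of $\varrho^l(E^2)$. For large $n$, these predecessors therefore have $x$-coordinates of opposite signs. The iterates of $P_2$ numbered from $l$ to $n-l$ all lie in $W$. Hence $F$ has opposite signs at the two ends of $J_n$.

The ends of $J_n$ converge to those of $J_\infty$. Since $F$ is analytic, $J_\infty$ is a single point $q$, and $F$ has a zero of odd order there. Finally $q\ne0$, because $u^1$ does not converge to $u^2$. This is a connection from $u^1$ to $u^2$. The other direction is obtained by exchanging the indices.
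\qed

\textbf{Proof of Theorem~\ref{thm:main}:}
Lemmas~\ref{lem:saddle} and~\ref{lem:odd} give the hypotheses of Theorem~\ref{thm:abstract}.
\qed

\textbf{Proof of Corollary~\ref{cor:main}:}
Items 1--3 are properties of a suspension of the full shift with a H\"older roof; see \cite{BoW} and \cite[Chapter 6]{PP}. The instability in item 2 is assertion 3 of Theorem~\ref{thm:main}. For item 4, replace each letter $k\ge1$ of the alphabet by the word consisting of one symbol $2$ followed by $k$ symbols $1$, and take the return map to $\{s_0=2\}$.

For item 5, note that simple saddles and their local coordinates depend continuously on $\nu$. The function $F(\cdot,0)$ of a connection of odd order takes opposite signs at two points close to $q$. It still does so for nearby $\nu$, and then, being analytic, it has a zero of odd order between them. So Theorem~\ref{thm:abstract} applies on an open interval $I\ni0.1212$. If $u$ solves (\ref{eq:KS}) with parameter $\nu$, then for each integer $k\ge1$ the function $ku(k^2t,kx)$ solves it with parameter $\nu/k^2$. The intervals $k^{-2}I$ overlap for large $k$, so they cover some interval $(0,\nu_0)$.
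\qed

\appendix
\section{Appendix}

\subsection{Analyticity of the semiflow.}\label{app:semiflow}

The operator $\partial_x^4$ is positive and self-adjoint on odd periodic $L^2$ functions and has compact resolvent. Its fractional power space of order $1/2$ is $X$. The map $u\mapsto-u_{xx}+2uu_x$ is a continuous polynomial from $X$ to $L^2$. By \cite[Section 3.4]{H}, the solution of (\ref{eq:KS}) is analytic in $(t,u(0),\nu)$ for $t>0$. The derivative $D_u\varphi(t,u)$ is compact by parabolic smoothing. Solutions exist for all $t\ge0$ \cite[Section III.4.1]{T}.

\subsection{Coordinates near a simple saddle.}\label{app:manifolds}

In linear coordinates adapted to the spectrum, $Df(p)={\rm diag}(\lambda,B_0)$. Choose a conjugation-invariant norm on the complexified stable space with $\|B_0\|<\kappa$. Solving the first component of $f(x,y)=(\bar x,\bar y)$ for $x$ gives $(x,\bar y)=K(\bar x,y)$, with $K$ holomorphic and $DK(0)={\rm diag}(1/\lambda,B_0)$. On a small polydisc, $K$ is a $\kappa$-contraction fixing $0$.

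Given $y_0$, the equations $(x_j,y_{j+1})=K(x_{j+1},y_j)$, $j\ge0$, are a fixed point problem for a contraction on sequences in this polydisc. Its solution gives a holomorphic function $x_0=h^s(y_0)$. The equations with $j<0$ give $y_0=h^u(x_0)$ in the same way. The graphs of $h^s$ and $h^u$ consist of the points whose forward orbit, respectively some backward orbit, stays in the polydisc. They are the local stable and unstable manifolds. They are tangent to the axes and depend continuously on parameters.

In the coordinates $(x-h^s(y),\,y-h^u(x))$, the first component of $K$ vanishes for $\bar x=0$ and the second for $y=0$. This is (\ref{eq:cross}). The bounds stated after it hold by continuity when $\rho$ is small.

\end{document}
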